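\documentclass[letterpaper]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\D{\mathcal{D}}
\newcommand\NL{\mathrm{NL}}
\newcommand{\jb}[1]{\langle#1\rangle}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\renewcommand{\epsilon}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title{Endpoint dispersive decay for the energy-critical nonlinear wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In spatial dimensions $d=3,4$, we show that a scattering solution to the energy-critical nonlinear wave equation decays at the dispersive rate in $L^p$, $2<p\leq\infty$, whenever the free evolution of its initial data does. In particular, $L^\infty$ dispersive decay holds for data in the energy space. This comparison fails in $L^\infty$ for every $d\geq5$, and the dispersive estimate itself fails for $d\geq7$.
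\end{abstract}

\maketitle

\section{Introduction}
\noindent This paper concerns the rate of decay of real-valued solutions to the {\em energy-critical nonlinear wave equation} in dimension $d\geq3$:
\begin{equation}\label{NLW}\tag{NLW}\begin{cases}
\partial_t^2u-\Delta u+F(u)=0,\qquad F(u)=\pm|u|^\alpha u,\quad \alpha=\frac4{d-2},\\
(u,\partial_tu)|_{t=0}=(u_0,u_1)\in\dot H^1\times L^2(\R^d).
\end{cases}\end{equation}
The sign $+$ is defocusing and the sign $-$ is focusing. Throughout,
\[ v(t)=S(t)(u_0,u_1)=\cos(t|\nabla|)u_0+\tfrac{\sin(t|\nabla|)}{|\nabla|}u_1 \]
is the free evolution of the same data, and $w=u-v$. For $2<p\leq\infty$, we set
\[ \sigma=\tfrac12-\tfrac1p,\qquad \gamma=(d-1)\sigma,\qquad \D_p(f)=\sup_{t\neq0}|t|^\gamma\|f(t)\|_{L^p}. \]
In this notation, the linear dispersive estimates read
\begin{align}
\D_p(v)&\lesssim\big\||\nabla|^{(d+1)\sigma}u_0\big\|_{L^{p'}}+\big\||\nabla|^{(d+1)\sigma-1}u_1\big\|_{L^{p'}}&&\text{for }p<\infty,\label{lin1}\\
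\D_p(v)&\lesssim\|(u_0,u_1)\|_{A_p},\qquad A_p=\dot B^{(d+1)\sigma}_{p',1}\times\dot B^{(d+1)\sigma-1}_{p',1},&&\text{for }p\leq\infty.\label{lin2}
\end{align}

Nonlinear versions of such estimates at scaling-critical regularity began with the work of Fan, Killip, Vi\c{s}an, and Zhao \cite{FKVZ} on the mass-critical Schr\"odinger equation; see also \cite{K-NLS,QS}. For \eqref{NLW} under stronger regularity and decay hypotheses, see \cite{Looi} and its references. The work closest to ours is that of Kowalski \cite{K-NLW}, who treated $d=3$. He proved \eqref{lin1} with $u$ in place of $v$ for finite-energy data and $2<p<\infty$. For $p=\infty$, he proved the analogue of \eqref{lin2} under the additional hypothesis $(u_0,u_1)\in\dot B^1_{2,1}\times\dot B^0_{2,1}$, with a constant that depends on this stronger norm.

To state our results, we recall the scattering theory \cite{BG,KM,Nak,SS}. For a global solution in dimension $d\in\{3,4\}$, let
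\[ \Lambda(u)=\|(u_0,u_1)\|_{\dot H^1\times L^2}+\|u\|_{L_t^{1+\alpha}L_x^{2+2\alpha}(\R\times\R^d)}. \]
By the Strichartz estimates, control of $\Lambda(u)$ is equivalent to control of the energy norm and the $L_{t,x}^{2(d+1)/(d-2)}$ norm.

\begin{theorem}\label{wp}
Fix $d\in\{3,4\}$ and let $E$ denote the conserved energy. In the focusing case, assume that $E(u_0,u_1)<E(W,0)$ and $\|u_0\|_{\dot H^1}<\|W\|_{\dot H^1}$, where $W=(1+\frac{|x|^2}{d(d-2)})^{-\frac{d-2}2}$. Then \eqref{NLW} has a unique global solution, and $\Lambda(u)\leq C(E(u_0,u_1))$.
\end{theorem}

Our main theorem includes $p=\infty$ and assumes nothing about the data except that its free evolution decays.

\begin{theorem}\label{main}
Fix $d\in\{3,4\}$ and $2<p\leq\infty$. Let $u$ be a global solution to \eqref{NLW} with $\Lambda(u)\leq\Lambda<\infty$. Then
\begin{equation}\label{compare}
\sup_{t\neq0}|t|^{\gamma}\|u(t)\|_{L^p}\leq C(\Lambda,p)\,\sup_{t\neq0}|t|^{\gamma}\|v(t)\|_{L^p}.
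\end{equation}
If $d=3$, or if $d=4$ and $p<6$, then also $\D_p(v)\leq C(\Lambda,p)\D_p(u)$.
\end{theorem}

In three dimensions, then, the hypothesis $\D_p(v)<\infty$ is necessary as well as sufficient. Moreover, every known linear bound on $\D_p(v)$ transfers to \eqref{NLW}:

\begin{corollary}\label{cor}
Under the hypotheses of Theorem \ref{wp}, the estimates \eqref{lin1} and \eqref{lin2} hold with $u$ in place of $v$, with constants depending only on $p$ and $E(u_0,u_1)$. For $d=3$ and $t\neq0$, we also have
\begin{equation}\label{sharp3}
\|u(t)\|_{L^\infty}\leq C(E(u_0,u_1))\,|t|^{-1}\big[\|\Delta u_0\|_{L^1}+\|\nabla u_1\|_{L^1}\big].
\end{equation}
\end{corollary}

Indeed, $v$ obeys \eqref{sharp3} by Kirchhoff's formula and because $\cos(t|\nabla|)(-\Delta)^{-1}$ has kernel $(4\pi|x|)^{-1}1_{|x|>|t|}$; cf.~\cite{BeGo}. Compared with \cite{K-NLW}, \eqref{sharp3} removes the Besov hypothesis, has a constant that depends only on the energy, and replaces $\dot B^2_{1,1}\times\dot B^1_{1,1}$ by a weaker norm. As far as we know, the case $d=4$ is new for every $p$.

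The restriction on the dimension in Theorem \ref{main} cannot be removed. Recall that small data yield global solutions in every dimension; see \cite{BCLPZ} and its references. The next two theorems hold for either sign of $F$.

\begin{theorem}\label{five}
Fix $d\geq5$. For all $C_0,\epsilon_0>0$, there exist Schwartz data with $\|(u_0,u_1)\|_{\dot H^1\times L^2}\leq\epsilon_0$ and $\D_\infty(u)>C_0\D_\infty(v)$.
\end{theorem}

In \cite{FKVZ}, it is suggested that dispersive decay should extend to any wave or Schr\"odinger equation with scaling-critical spacetime bounds. In high dimensions, such an extension cannot cover all $p$:

\begin{theorem}\label{seven}
Fix $d\geq7$ and $p$ with $d\sigma>\frac52+\alpha$; for instance, $p=\infty$. For all $C_0,\epsilon_0>0$, there exist radial Schwartz data with $\|(u_0,u_1)\|_{\dot H^1\times L^2}\leq\epsilon_0$ and $\D_p(u)>C_0\|(u_0,u_1)\|_{A_p}$.
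\end{theorem}

We do not decide whether the nonlinear analogues of \eqref{lin1} and \eqref{lin2} hold for $d=5,6$, or for the remaining $p$ when $d\geq7$.

The bootstrap over time intervals and the use of Lorentz spaces for $\gamma<1$ come from \cite{FKVZ,K-NLS}. The frequency-dependent time weights come from \cite{K-NLW}. To reach $p=\infty$, we use that the wave kernel concentrates on a sphere, and we measure the low-frequency factors of $F(u)$ on that sphere only. For $(d,p)=(4,\infty)$ this still loses a logarithm. We recover it by conjugating these factors by the free flow, an idea used for Schr\"odinger operators in \cite{JSS}. Theorem \ref{seven} exploits the singularity of $F(u)$ on $\{u=0\}$, which is known to limit regularity for heat and Schr\"odinger equations \cite{CDW,PT}. Here we place the zero set on a light cone, so that the singularity propagates and focuses.

\subsection*{Notation and Preliminaries}
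We write $\jb{x}=1+|x|$ and $\|f\|_p=\|f\|_{L^p(\R^d)}$. For $N\in2^\Z$, the projection $P_{\leq N}$ has symbol $\varphi(\xi/N)$, where $\varphi$ is smooth, radial, supported in $|\xi|\leq2$, and equal to $1$ for $|\xi|\leq1$. We set $P_N=P_{\leq N}-P_{\leq N/2}$, $P_{>N}=1-P_{\leq N}$, $f_N=P_Nf$, $f_{\leq N}=P_{\leq N}f$, and $f_{<N}=f_{\leq N/2}$. Bernstein's inequalities are used freely. We write $\|f\|_{\mathcal S^m}$ for the supremum of $\|f\|_{L^m(\Sigma)}$ over all spheres $\Sigma\subset\R^d$.

Let $U(t)=e^{it|\nabla|}$. If $m\in C_c^\infty(\R^d\setminus\{0\})$, then stationary phase shows that the kernel of $U(r)m(D/N)$ is bounded, for every $j$, by
\begin{equation}\label{kernel}
C_{m,j}\,N^d\jb{Nr}^{-\frac{d-1}2}\jb{N(|x|-|r|)}^{-j}.
\end{equation}
Finally, we set $G_K(r)=U(r)|\nabla|^{-1}P_K$ and $z=u-i|\nabla|^{-1}\partial_tu$. Then $u=\re z$, $v(t)=\re U(t)z(0)$, and
\begin{equation}\label{half}
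\partial_tz=i|\nabla|z+i|\nabla|^{-1}F(u).
\end{equation}

\section{Spacetime Bounds}
In this section and the next, $u$ is as in Theorem \ref{main}, and implicit constants may depend on $\Lambda$ and $p$.

Call $(q,b)\in[2,\infty]^2$ {\em admissible} if $\frac1q+\frac{d-1}{2b}\leq\frac{d-1}4$ and $(d,q,b)\neq(3,2,\infty)$. Let
\[ e_N=N\|z_N(0)\|_2+\|P_NF(u)\|_{L^1_tL^2_x}. \]
Since $\|F(u)\|_{L^1_tL^2_x}\leq\Lambda^{1+\alpha}$, Minkowski's inequality and the Strichartz estimates \cite{KT} give
\begin{equation}\label{str}
\sum_Ne_N^2\lesssim1\qtq{and}\|z_N\|_{L_t^qL_x^b}\lesssim N^{\frac{d-2}2-\frac1q-\frac db}e_N\quad\text{for admissible }(q,b).
\end{equation}
For each $p$, we use only finitely many pairs with $q<\infty$. Summing over these, define for an interval $I$
\[ c_N(I)=\sum_{(q,b)}N^{-\frac{d-2}2+\frac1q+\frac db}\|u_N\|_{L^q_tL^b_x(I)}\lesssim e_N\qtq{and}\eta(I)=\|c_N(I)\|_{\ell^2_N}. \]

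\begin{lemma}\label{divide}
Given $\eta_0>0$, any interval $[0,T_*]$ splits into at most $J(\Lambda,p,\eta_0)$ intervals $I_j=[T_{j-1},T_j]$ with $\eta(I_j)\leq\eta_0$.
\end{lemma}
\begin{proof}
Consider a single pair $(q,b)$. Then $\eta(I)$ is continuous in the endpoints of $I$. As $q\geq2$, Minkowski's inequality gives $\sum_j\eta(I_j)^q\leq\eta(\R)^q\lesssim1$ for nonoverlapping intervals. This proves the claim for one pair; now take a common refinement.
\end{proof}

Decay of the free wave improves itself after frequency localization:

\begin{lemma}\label{free}
For all $t\in\R$ and $N\in2^\Z$, we have $\|U(t)z_N(0)\|_p\lesssim(|t|+\frac1N)^{-\gamma}\D_p(v)$.
\end{lemma}
\begin{proof}
Let $h=\frac1{2N}$. We have $U(t)z_N(0)=v_N(t)-i|\nabla|^{-1}\partial_tv_N(t)$ and
\[ v_N(t+h)+v_N(t-h)=2\cos(h|\nabla|)v_N(t),\qquad v_N(t+h)-v_N(t-h)=2\tfrac{\sin(h|\nabla|)}{|\nabla|}\partial_tv_N(t). \]
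Neither $\cos(h|\xi|)$ nor $\sin(h|\xi|)$ vanishes for $\frac N2\leq|\xi|\leq2N$. Hence $\|U(t)z_N(0)\|_p\lesssim\sum_\pm\|v(t\pm h)\|_p$. This settles $|t|\geq2h$ and $t=0$. The remaining times follow from $t=0$ and \eqref{kernel}.
\end{proof}

The next lemma is where we use concentration on spheres.

\begin{lemma}\label{sphere}
Suppose that $\widehat V$ is supported in $\{|\xi|\lesssim M\}$. Then for $r\geq0$ and $K\in2^\Z$,
\[ \|G_K(r)(Vf)\|_p\lesssim K^{d\sigma-1}\big(r+\tfrac1K+\tfrac1M\big)^{-\gamma}M^\sigma\|V\|_{1/\sigma}\|f\|_2. \]
\end{lemma}
\begin{proof}
For an arbitrary function $V$, we have $\|G_K(r)(Vf)\|_2\lesssim K^{-1}\|V\|_\infty\|f\|_2$. By \eqref{kernel}, Cauchy--Schwarz, and polar coordinates, we also have
\[ \|G_K(r)(Vf)\|_\infty\lesssim K^{\frac d2-1}\big(r+\tfrac1K\big)^{-\frac{d-1}2}\|V\|_{\mathcal S^2}\|f\|_2. \]
Stein interpolation with the multipliers $|V|^{\zeta/2\sigma}\operatorname{sgn}V$, $0\leq\re\zeta\leq1$, yields
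\[ \|G_K(r)(Vf)\|_p\lesssim K^{d\sigma-1}\big(r+\tfrac1K\big)^{-\gamma}\|V\|_{\mathcal S^{1/\sigma}}\|f\|_2. \]
For $V$ as in the lemma, $|V|^{1/\sigma}\lesssim M^d\jb{M\,\cdot}^{-10d}*|V|^{1/\sigma}$, and this kernel has integral $O(M)$ over every sphere. Thus $\|V\|_{\mathcal S^{1/\sigma}}\lesssim M^\sigma\|V\|_{1/\sigma}$, which proves the claim when $r+\frac1K\geq\frac1M$. Otherwise, use Bernstein's inequality twice:
\[ \|G_K(r)(Vf)\|_p\lesssim K^{d\sigma-1}\|V\|_\infty\|f\|_2\lesssim K^{d\sigma-1}M^{\gamma+\sigma}\|V\|_{1/\sigma}\|f\|_2.\qedhere \]
\end{proof}

\section{Proof of Theorem \ref{main}}
By time reversal, we consider only $t>0$. To prove \eqref{compare}, we may assume that $z\in C_tH^m$ for every $m$. Indeed, apply $P_{\leq R}-P_{\leq1/R}$ to the data. This increases $\D_p(v)$ by at most a constant factor. By the standard stability theory (see \cite{KM}), the resulting solutions have $\Lambda(u^R)\leq\Lambda+1$ for large $R$ and converge to $u$ in $L^\infty_t\dot H^1$. They are smooth by persistence of regularity, and $z^R\in C_tL^2$ because $F(u^R)\in L^\infty_t\dot H^{-1}$. Fatou's lemma then transfers \eqref{compare} to $u$. This reduction serves only to make the bootstrap norms finite, and it is not used for the reverse inequality.

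We fix $T_*<\infty$ and work on $[0,T_*]$; all bounds are uniform in $T_*$. We abbreviate $r=t-s$.

\subsection{The case $\gamma<1$}
Here $d=3$ and $p<\infty$, or $d=4$ and $p<6$. Let $\beta=(d+1)\sigma-1\in(-1,1)$ and $\beta_+=\max(\beta,0)$, and define
\[ q=\tfrac\alpha{1-\gamma}>2,\qquad\tfrac db=\tfrac{d-2}2-\tfrac1q,\qquad\tfrac d{b_1}=\tfrac db+\beta_+. \]
Then $\frac1{p'}=\frac1p+\frac\alpha b+\frac\beta d$. Using Sobolev embedding if $\beta\leq0$ and the fractional chain rule \cite{CW} if $\beta>0$, we find
\[ \big\||\nabla|^\beta F(u(s))\big\|_{p'}\lesssim\|u(s)\|_p\,g(s),\qtq{where}g=\|u\|_b^{\alpha-1}\big\||\nabla|^{\beta_+}u\big\|_{b_1}. \]
The pairs $(q,b_1)$ and $(q,b)$ are admissible with strict inequality. Indeed, this amounts to $\frac2q+\beta_+<1$ for $d=3$ and to $\frac5q+3\beta_+<3$ for $d=4$, and both hold when $\gamma<1$. So these pairs remain admissible if $q$ is replaced by $q_\pm$, where $\frac1{q_\pm}=\frac1q\pm\epsilon$ and $\epsilon$ is small. Since $\|h\|_{L^{q,2}}^2\lesssim\|h\|_{L^{q_+}}\|h\|_{L^{q_-}}$, the Littlewood--Paley inequality and the triangle inequality in $L^{q/2,1}$ give
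\[ \|u\|_{L^{q,2}_tL^b_x(I)}+\big\||\nabla|^{\beta_+}u\big\|_{L^{q,2}_tL^{b_1}_x(I)}\lesssim\eta(I). \]
As $\alpha\geq2$, H\"older's inequality in Lorentz spaces yields $\|g\|_{L^{1/(1-\gamma),1}(I)}\lesssim\eta(I)^\alpha$. Now $t^\gamma r^{-\gamma}s^{-\gamma}\lesssim s^{-\gamma}+r^{-\gamma}$, and both terms lie in $L^{1/\gamma,\infty}_s$. By \eqref{lin1}, for $I\subset[0,t]$ we therefore have
\begin{equation}\label{lorentz}
t^\gamma\Big\|\int_I\tfrac{\sin(r|\nabla|)}{|\nabla|}F(u(s))\,ds\Big\|_p\lesssim\eta(I)^\alpha\sup_{s\in I}s^\gamma\|u(s)\|_p.
\end{equation}
Taking $I=[0,t]$ gives $\D_p(w)\lesssim\D_p(u)$, which is the reverse inequality.

Next, take the partition from Lemma \ref{divide} and let $X_j=\sup_{s\leq T_j}s^\gamma\|u(s)\|_p$. Then \eqref{lorentz} gives
\[ X_j\lesssim\D_p(v)+X_{j-1}+\eta_0^\alpha X_j. \]
Choosing $\eta_0$ small and iterating over $j$ proves \eqref{compare}.

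\subsection{The case $\gamma\geq1$ with $(d,p)\neq(4,\infty)$}
The setup that follows applies to all $\gamma\geq1$. For $T\leq T_*$, define
\[ X(T)=\sup_{0\leq s\leq T}s^\gamma\|u(s)\|_p+\sup_N\,\sup_{0\leq s\leq T}\,\sup_{s\leq t\leq T_*}\big(t+\tfrac1N\big)^\gamma\|U(t-s)z_N(s)\|_p. \]
Let $I\subset[0,T]$ be an interval, let $t\in[\sup I,T_*]$, and write $X=X(T)$. Set
\[ \NL_K(I)=\big(t+\tfrac1K\big)^\gamma\Big\|\int_IG_K(t-s)F(u(s))\,ds\Big\|_p. \]
By \eqref{half} and Lemma \ref{free}, $X(0)\lesssim\D_p(v)$ and
\begin{equation}\label{duh}
X(T_j)\lesssim\D_p(v)+\sup_{t,\,I\subset[0,T_{j-1}]}\sum_K\NL_K(I)+\sup_{t,\,I\subset I_j}\sum_K\NL_K(I).
\end{equation}
When $(d,p)\neq(4,\infty)$, we will show that
\begin{equation}\label{goal}
\sum_K\NL_K(I)\lesssim\eta(I)X.
\end{equation}
This gives $X(T_j)\lesssim\D_p(v)+X(T_{j-1})+\eta_0X(T_j)$, and \eqref{compare} follows as before.

Telescoping twice, we may write
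\begin{equation}\label{para}
u^{1+\alpha}=\sum_{M\leq N}u_NV_{N,M},\qquad V_{N,M}=u_MQ_{N,M},
\end{equation}
where $Q_{N,M}$ is a homogeneous polynomial of degree $\alpha-1$ in $u_{<M}$ and $u_M$ with bounded coefficients. We write $V=V_{N,M}$, and we let $\NL_{K,N,M}(I)$ denote the quantity obtained by replacing $F(u)$ with $u_NV$ in $\NL_K(I)$. It vanishes unless $K\lesssim N$. For $s\leq T$ and every dyadic $M$,
\begin{equation}\label{low}
\|u_{\leq M}(s)\|_p+M^{-1}\|\partial_su_{\leq M}(s)\|_p\lesssim X\big(s+\tfrac1M\big)^{-\gamma}.
\end{equation}
For the first term with $s\geq\frac1M$, this follows from the first part of $X$. In the other cases, sum the second part of $X$, with $t=s$, over frequencies at most $M$.

Since $t=r+s$, we have
\begin{equation}\label{weight}
\big(t+\tfrac1K\big)^\gamma\big(r+\tfrac1K+\tfrac1M\big)^{-\gamma}\big(s+\tfrac1M\big)^{-\gamma}\lesssim\omega_M(s):=\big(s+\tfrac1M\big)^{-\gamma}+\big(r+\tfrac1M\big)^{-\gamma}.
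\end{equation}
Lemma \ref{sphere} therefore implies that
\begin{equation}\label{basic}
\NL_{K,N,M}(I)\lesssim K^{d\sigma-1}N^{-1}e_NM^\sigma\int_I\omega_M(s)\big(s+\tfrac1M\big)^\gamma\|V(s)\|_{1/\sigma}\,ds.
\end{equation}

Suppose that $d=3$ and $p=\infty$. By \eqref{low}, $(s+\frac1M)\|V\|_2\lesssim X\|u_M\|_4\|u\|_8^2$. Moreover, $\|\omega_M\|_{L^2(I)}\lesssim M^{\frac12}$, $\|u_M\|_{L^4_{t,x}(I)}\leq M^{-\frac12}c_M(I)$, and $\|u\|_{L^8_{t,x}}\lesssim1$. Thus
\begin{equation}\label{d3}
\NL_{K,N,M}(I)\lesssim\big(\tfrac KN\big)^{\frac12}\big(\tfrac MN\big)^{\frac12}e_Nc_M(I)X.
\end{equation}

Suppose that $d=4$ and $6\leq p<\infty$, so that $\frac13\leq\sigma<\frac12$. Define an admissible pair by $\frac1b=2\sigma-\frac12$ and $\frac1q=\frac32-3\sigma>0$. Then $(s+\frac1M)^\gamma\|V\|_{1/\sigma}\lesssim X\|u_M\|_b$. Moreover, $\|\omega_M\|_{L^{q'}(I)}\lesssim M^{\frac12}$ and $\|u_M\|_{L^q_tL^b_x(I)}\leq M^{\frac32-5\sigma}c_M(I)$. Thus
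\[ \NL_{K,N,M}(I)\lesssim\big(\tfrac KN\big)^{4\sigma-1}\big(\tfrac MN\big)^{2-4\sigma}e_Nc_M(I)X. \]
In both cases the exponents are positive, so summing in $K$ and applying Schur's test gives \eqref{goal}.

It remains to prove the reverse inequality for $d=3$ and $p=\infty$. Let $D=\D_\infty(u)$. We apply Lemma \ref{sphere} to estimate $t\|\int_0^tG_K(r)(u_NV)\,ds\|_\infty$. On $[\frac t2,t]$, we have $t\|V\|_2\lesssim D\|u_M\|_4\|u\|_8^2$, and we argue as for \eqref{d3}. On $[0,\frac t2]$, we have $r\sim t$ and $\|u_{\leq M}(s)\|_\infty\lesssim\min(D/s,M^{\frac12})$, so that
\[ \int_0^{t/2}\|V\|_2\,ds\lesssim M^{-1}e_M\int_0^\infty\min\big(D/s,M^{\frac12}\big)^3ds\lesssim e_MD. \]
Each part contributes $O\big((\frac KN)^{\frac12}(\frac MN)^{\frac12}e_Ne_MD\big)$. Summing gives $\D_\infty(w)\lesssim D$, as required.

\subsection{The case $(d,p)=(4,\infty)$}
Now \eqref{basic} gains no power of $M/N$. We recover such a power from the following lemma.

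\begin{lemma}\label{conj}
Let $d=4$, $r\geq0$, $M\leq2^{-10}N$, and $m\in C_c^\infty(\{\frac1{8}<|\xi|<8\})$. If $\widehat V$ is supported in $\{|\xi|\leq4M\}$, then
\[ \|U(r)VU(-r)m(D/N)\|_{L^\infty\to L^\infty}\lesssim_m\min\big\{\jb{Mr}^2\|V\|_\infty,\ \big(\tfrac NM\big)^{\frac34}M^4\|V\|_1\big\}. \]
\end{lemma}
\begin{proof}
Rescale so that $N=1$. The adjoint operator has the same form, up to fattening $m$ and composing with a multiplier that is bounded on $L^1$. By duality and translation invariance, it suffices to bound the $L^1$ norm of $f=U(r)VU(-r)m(D)\delta_0$. We allow $\widehat V$ to be supported in $\{|\xi|\leq5M\}$. Up to a constant,
\[ \widehat f(\xi)=\int\widehat V(\theta)e^{ir(|\xi|-|\xi-\theta|)}m(\xi-\theta)\,d\theta. \]
Let $\rho=\jb{Mr}$. Applying $\partial_\xi^\nu$ replaces $m(\xi-\theta)$ by $\rho^{|\nu|}m_\nu(\xi-\theta,\theta/M)$. Here $m_\nu(\zeta,\vartheta)$ is supported where $\zeta\in\operatorname{supp}m$ and is smooth for $|\vartheta|\leq8$, uniformly in $r$ and $M$. Cutting off in $\vartheta$ and expanding in a Fourier series, we obtain
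\[ x^\nu f=\rho^{|\nu|}\sum_{j\in\Z^4}U(r)V_jU(-r)m_{\nu,j}(D)\delta_0, \]
where each $V_j$ is a translate of $V$ and the $m_{\nu,j}$ decay rapidly in $j$, together with all their derivatives. By Plancherel and \eqref{kernel},
\begin{equation}\label{wtd}
\|\jb{x/\rho}^3f\|_2\lesssim\min\big\{\|V\|_\infty,\ \jb r^{-\frac32}\|V\|_{\mathcal S^2}\big\}.
\end{equation}
Cauchy--Schwarz now gives $\|f\|_1\lesssim\rho^2\|V\|_\infty$, which is the first bound.

For the second bound, write $V=\int V(y)M^4\psi(M(\cdot-y))\,dy$, with $\widehat\psi$ smooth and supported in $\{|\xi|\leq5\}$. It then suffices to show that $\|f\|_1\lesssim M^{-\frac34}$ when $V=\psi(M(\cdot-y))$. In this case the right side of \eqref{wtd} is $O(\rho^{-\frac32})$. Let $\Sigma=\{x:||x-y|-r|\leq M^{-\frac32}\}$. Since $\int_\Sigma\jb{x/\rho}^{-6}dx\lesssim\rho^3M^{-\frac32}$, Cauchy--Schwarz gives $\|f\|_{L^1(\Sigma)}\lesssim M^{-\frac34}$.

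Outside $\Sigma$, write $f(x)=\int k_1(x-y')V(y')k_2(y')\,dy'$, where $k_1$ and $k_2$ obey \eqref{kernel}. In particular, $\|k_1\|_1\lesssim\jb r^{\frac32}$ and $\|k_2\|_\infty\lesssim\jb r^{-\frac32}$. If $x\notin\Sigma$, then either $|y'-y|$ or $||x-y'|-r|$ exceeds $\frac12M^{-\frac32}$. The rapid decay of $V$ or of $k_1$ then supplies an arbitrary power of $M$, so $\|f\|_{L^1(\Sigma^c)}\lesssim1$.
\end{proof}

Given $\lambda\geq1$, we split $I$ into
\[ I^{\rm late}=\{s\in I:r\leq\tfrac\lambda M\},\qquad I^{\rm early}=\{s\in I:s\leq\tfrac\lambda M<r\},\qquad I^{\rm mid}=I\setminus(I^{\rm late}\cup I^{\rm early}). \]
By \eqref{low}, $\|V\|_2\lesssim M^{-1}e_MX(s+\frac1M)^{-\frac32}$. Hence \eqref{basic} yields
\begin{equation}\label{mid}
\NL_{K,N,M}(I)\lesssim\tfrac KNe_Ne_MX\qtq{and}\NL_{K,N,M}(I^{\rm mid})\lesssim\lambda^{-\frac12}\tfrac KNe_Ne_MX.
\end{equation}
On $I^{\rm early}$ we have $t\sim r$, so Lemma \ref{sphere} gives
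\begin{equation}\label{early}
\NL_{K,N,M}(I^{\rm early})\lesssim\tfrac KNe_NM^{\frac12}\int_{I^{\rm early}}\|V(s)\|_2\,ds.
\end{equation}
These bounds remain valid with $z_N$ in place of $u_N$, and \eqref{early} holds for any $V$ of frequency $O(M)$. Let $\tilde e_M=\sum_{L\leq M}\frac LMe_L$. Then $\tilde e\in\ell^2$ and $\|u_{\leq M}\|_\infty\lesssim M\tilde e_M$.

\begin{lemma}\label{gain}
We have $\NL_{K,N,M}(I)\lesssim\frac KN\big(\frac MN\big)^{\frac1{40}}(\tilde e_N^2+\tilde e_M^2)X$.
\end{lemma}
\begin{proof}
By \eqref{mid}, we may assume that $\mu=M/N\leq2^{-10}$. Then $K\sim N$ and $V=3u_M(2u_{<M}+u_M)$. We write $u_N=\frac12(z_N+\bar z_N)$ and treat the two terms separately.

Consider first $\zeta=\bar z_N$. By \eqref{half},
\[ \partial_s\big[U(t-s)(V\zeta)\big]=U(t-s)\Big[-2i|\nabla|(V\zeta)+i\big[|\nabla|,V\big]\zeta+(\partial_sV)\zeta-iV|\nabla|^{-1}P_NF(u)\Big]. \]
Thus $2i\int_IG_K(r)(V\zeta)\,ds$ is the sum of the boundary values of $-|\nabla|^{-1}G_K(r)(V\zeta)$ and the integral of $|\nabla|^{-1}G_K(r)$ applied to the last three terms. By the Fourier supports of $V$ and $\zeta$,
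\[ \big[|\nabla|,V\big]\zeta=\int k(h)\big[V(\cdot-h)-V\big]\zeta(\cdot-h)\,dh\qtq{with}\int|k(h)||h|\,dh\lesssim1. \]
Moreover, \eqref{low} gives
\[ M\|V\|_2+\|\nabla V\|_2+\|\partial_sV\|_2\lesssim e_MX\big(s+\tfrac1M\big)^{-\frac32}. \]
We apply Lemma \ref{sphere} and \eqref{weight} to each term, gaining $K^{-1}$ from $|\nabla|^{-1}$. For the commutator and $\partial_sV$ terms, we use $\int_I\omega_M\lesssim M^{\frac12}$. For the boundary terms and the last term, we use $\omega_M\lesssim M^{\frac32}$ and $\|P_NF(u)\|_{L^1_tL^2_x}\leq e_N$. Each term contributes $O(\mu e_Ne_MX)$.

We turn to $z_N$, and take $\lambda=\mu^{-\frac1{20}}$. The contribution of $I^{\rm mid}$ is acceptable by \eqref{mid}. Choose $m$ equal to $1$ on $\{\frac12\leq|\xi|\leq2\}$. Then
\[ G_K(r)(Vz_N)=|\nabla|^{-1}P_K\,\big[U(r)VU(-r)m(D/N)\big]\,U(t-s)z_N(s), \]
and the last factor is controlled by $X$. So a set of times contributes at most $N^{-1}X$ times the integral of the operator norm in Lemma \ref{conj}. On $I^{\rm late}$, this norm is $O(\lambda^2M^2\tilde e_M^2)$, which gives $O(\lambda^3\mu\,\tilde e_M^2X)$.

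On $I^{\rm early}$, let $L\sim M/\lambda$ be dyadic with $L<M$. Write $V=V'+V''$, where $V'=6u_Mu_{\leq L}$. By \eqref{early} and \eqref{low}, $V'$ contributes
\[ O\Big(e_Ne_MM^{-\frac12}X\int_0^\infty\big(s+\tfrac1L\big)^{-\frac32}ds\Big)=O\big(\lambda^{-\frac12}e_Ne_MX\big). \]
Finally,
\[ \|V''\|_1\lesssim M^{-1}e_M\sum_{L<L'\leq M}(L')^{-1}e_{L'}\lesssim\lambda^2M^{-2}\tilde e_M^2. \]
By the second bound in Lemma \ref{conj}, $V''$ contributes $O(\lambda^3\mu^{\frac14}\tilde e_M^2X)$. All of these bounds are acceptable.
\end{proof}

Lemma \ref{gain} gives $\sum_K\NL_K(I)\lesssim X$, but with no small factor. To find one, we introduce the weaker norm
\[ B=B(T)=\sup_N\sup_{0\leq s\leq T}N^{-\frac32}\|u_N(s)\|_\infty\leq X(T). \]

\begin{lemma}\label{small}
For every $R\geq2$, there is a constant $C_R$ such that
\begin{align}
\sum_K\NL_K(I)&\lesssim R^{-\frac1{40}}X+C_R\big(\eta(I)X+B\big),\label{s1}\\
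\sup_K\,\jb{Kt}^{-\frac32}\NL_K(I)&\lesssim R^{-\frac1{40}}X+C_R\,\eta(I)X.\label{s2}
\end{align}
\end{lemma}
\begin{proof}
By Lemma \ref{gain}, the terms with $\min(K,M)<N/R$ sum to $O(R^{-\frac1{40}}X)$. For the remaining terms, take $\lambda=R^2$. By \eqref{mid}, the contributions of $I^{\rm mid}$ sum to $O(R^{-1}(\log R)X)$. Since $\|V\|_2\lesssim M^{\frac12}e_MB$, \eqref{early} shows that $I^{\rm early}$ contributes $O(\lambda e_Ne_MB)$ for each triple. On $I^{\rm late}$, we have $t+\frac1K\lesssim_Rs+\frac1M$ and
\[ \|G_K(r)(u_NV)\|_\infty\lesssim e_N\|V\|_\infty\lesssim e_N\|u_M\|_\infty X\big(s+\tfrac1M\big)^{-\frac32}. \]
As $\|u_M\|_{L^2_tL^\infty_x(I)}\leq M^{\frac12}c_M(I)$ and $|I^{\rm late}|\leq\lambda/M$, this region contributes $O_R(e_Nc_M(I)X)$. Summing proves \eqref{s1}.

If $Kt\geq R$, then \eqref{s2} follows from Lemma \ref{gain}. If $Kt\leq R$, then the terms with $K,M\geq N/R$ have $t\leq\lambda/M$. For them $I=I^{\rm late}$, so $B$ does not appear.
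\end{proof}

We can now close the bootstrap. Write $X_j=X(T_j)$ and $B_j=B(T_j)$. On $[0,T_{j-1}]$ we use Lemma \ref{gain}, and on $I_j$ we use Lemma \ref{small}. Then \eqref{duh} and its analogue for $B$ give, for any $R,R'\geq2$,
\begin{align*}
X_j&\lesssim\D_\infty(v)+X_{j-1}+R^{-\frac1{40}}X_j+C_R(\eta_0X_j+B_j),\\
B_j&\lesssim\D_\infty(v)+X_{j-1}+(R')^{-\frac1{40}}X_j+C_{R'}\eta_0X_j.
\end{align*}
Substitute the second bound into the first. Choosing $R$ large, then $R'$ large, and then $\eta_0$ small, we obtain $X_j\lesssim\D_\infty(v)+X_{j-1}$. Iterating over $j$ completes the proof of Theorem \ref{main}.\qed

\section{Proof of Theorem \ref{five}}
For $d\geq7$, the claim follows from Theorem \ref{seven} and \eqref{lin2}. So let $d\in\{5,6\}$, in which case $1\leq\alpha\leq\frac43$, and set $k=\frac{d-1}2$. Suppose, for a contradiction, that $\D_\infty(u)\leq C_0\D_\infty(v)$ for all small Schwartz data. We place many small waves along a circle. They travel tangentially to it, while their nonlinear corrections focus at its center. Here $\mathbf e_1,\mathbf e_2$ are coordinate vectors.

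\emph{Step 1: A single wave.} Let $\Omega=\{\omega\in S^{d-1}:|\omega-\mathbf e_2|\leq\frac1{10}\}$. We use $v^0(s)=\re U(-s)f$, where $\widehat f$ is smooth and compactly supported in the open cone over $\Omega$. By stationary phase, for every $j$,
\begin{equation}\label{packet}
|v^0(s,y)|\lesssim_j\jb s^{-k}\jb{\dist(y,s\Omega)}^{-j}.
\end{equation}
We may choose $f$ so that $h=v^0(0)$ satisfies $\int F(h)\,dy\neq0$. Indeed, take $h(y)=A(\epsilon y)\pi(y_2)$ with $\epsilon$ small. Here $A\geq0$ is nonzero with $\widehat A\in C_c^\infty$, and $\pi$ is a real trigonometric polynomial of mean zero such that $F(\pi)$ has nonzero mean. Such a $\pi$ is found by approximating a step function.

Fix $N_0$ so small that $\widehat{F(h)}\neq0$ on $\{|\xi|\leq2N_0\}$. Let $\phi_r(y)$ be the kernel of $P_{N_0}\frac{\sin(r|\nabla|)}{|\nabla|}$. By stationary phase, $r^k\phi_r(y)-g(|y|-r)\to0$ as $r\to\infty$ with $|y|-r$ bounded. Here $g$ is a nonzero Schwartz function with Fourier support in $[-2N_0,2N_0]$. The integral
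\[ \Psi(s_0,\tau)=\int_{s_0}^\infty\!\!\int g(s-y_1+\tau)F(v^0(s,y))\,dy\,ds \]
converges by \eqref{packet}. By the choice of $N_0$, the function $\partial_{s_0}\Psi(0,\cdot)$ is not identically zero. After translating $v^0$ in $s$ and $y_1$, we may thus assume that $\Psi_0=\Psi(0,0)\neq0$.

\emph{Step 2: Superposition.} Let $\delta=\frac1{100}$ and let $n\to\infty$. Define $t=n^{1+2\delta}$, $c^\alpha=n^{-1+\delta}$, and
\[ x_j=-t(\mathbf e_1\cos\theta_j+\mathbf e_2\sin\theta_j),\qquad\theta_j=\tfrac{jn^\delta}t,\qquad v(s,y)=c\sum_{j=1}^nv^0(s,y-x_j). \]
The vectors $x_i-x_j$ are nearly parallel to $\mathbf e_2$, whereas chords of $s\Omega$ are nearly orthogonal to it. Hence
\[ \dist(y-x_i,s\Omega)+\dist(y-x_j,s\Omega)\gtrsim|x_i-x_j|\gtrsim n^\delta|i-j|. \]
It follows from \eqref{packet} that $\|v(s)\|_\infty\lesssim c\jb s^{-k}$. Also, $\|v(s)\|_2$ and the energy norm of $v$ are $O(cn^{\frac12})$, which tends to $0$. Let $u=v+w$ be the corresponding solution. Our assumption gives
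\begin{equation}\label{winf}
\|w(s)\|_\infty\lesssim cs^{-k}\qtq{for}s>0.
\end{equation}
Since $\|F(v)\|_{L^1_tL^2_x}\lesssim c^{1+\alpha}n^{\frac12}$, the small-data theory in $L_t^{1+\alpha}L_x^{2+2\alpha}$ gives $\|w\|_{L^\infty_t\dot H^1}\lesssim c^{1+\alpha}n^{\frac12}$. Sobolev embedding and interpolation of the two bounds on $v$ then yield, for $0\leq s\leq t$,
\begin{equation}\label{w2}
\|w(s)\|_2\lesssim\int_0^t\|u(s')\|_{\frac{2d}{d-2}}^{1+\alpha}ds'\lesssim c^{1+\alpha}n^{\frac12+\frac1d}+t\big(c^{1+\alpha}n^{\frac12}\big)^{1+\alpha}\lesssim cn^{-\frac14}.
\end{equation}

\emph{Step 3: The focus.} We have $P_{N_0}w(t,0)=-\int_0^t\!\int\phi_{t-s}F(u)\,dy\,ds$. If $y\in x_j+s\Omega$, then $|y|\geq t-\frac s5$. Consequently, for all $y$ and $0\leq s\leq t$,
\[ \big||y|-(t-s)\big|+\dist(y-x_j,s\Omega)\gtrsim s+|y-x_j|. \]
With \eqref{kernel} and \eqref{packet}, this gives
\begin{equation}\label{local}
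|\phi_{t-s}(y)||v(s,y)|\lesssim ct^{-k}\jb s^{-2}\sum_j\jb{y-x_j}^{-10d}.
\end{equation}
For fixed $(s,y)$ and uniformly in $j$, we have $c^{-1}v(s,x_j+y)\to v^0(s,y)$ and $t^k\phi_{t-s}(x_j+y)\to g(s-y_1)$. Split $\R^d$ according to the nearest point $x_j$. By \eqref{local} and dominated convergence,
\[ t^k\int_0^t\!\!\int\phi_{t-s}F(v)\,dy\,ds=nc^{1+\alpha}(\Psi_0+o(1)). \]
Next, $|F(u)-F(v)|\lesssim|v|^\alpha|w|+|w|^{1+\alpha}$. By \eqref{local} and \eqref{w2},
\[ t^k\iint|\phi_{t-s}||v|^\alpha|w|\lesssim c^{1+\alpha}n^{\frac14}. \]
For the second term, we use $|\phi_{t-s}|\lesssim t^{-k}$ when $s\leq\frac t2$ and $\|\phi_{t-s}\|_2\lesssim1$ otherwise. Since $0\leq k(\alpha-1)<1$, \eqref{winf} and \eqref{w2} give
\[ t^k\iint|\phi_{t-s}||w|^{1+\alpha}\lesssim\int_0^{t/2}\|w\|_\infty^{\alpha-1}\|w\|_2^2\,ds+t^k\int_{t/2}^t\|w\|_\infty^\alpha\|w\|_2\,ds\lesssim c^{1+\alpha}tn^{-\frac14}. \]
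Both errors are $o(nc^{1+\alpha})$. Therefore $t^k\|w(t)\|_\infty\gtrsim nc^{1+\alpha}=cn^\delta$, which contradicts \eqref{winf}.\qed

\section{Proof of Theorem \ref{seven}}
Let $k=\frac{d-1}2$ and $\mu=d\sigma-\frac52-\alpha>0$, and note that $0<\alpha<1$. In this section, $r=|x|$. Suppose, for a contradiction, that
\begin{equation}\label{hyp}
\D_p(u)\leq C_0\|(u_0,u_1)\|_{A_p}\quad\text{for all small radial Schwartz data.}
\end{equation}
Unless indicated otherwise, implicit constants depend only on $d$ and $p$.

Data of size $O(\epsilon)$ in $\dot H^1\times L^2$ yield global solutions of size $O(\epsilon)$ in the energy norm and in $L^{2(d+1)/(d-2)}_{t,x}$, and these obey finite speed of propagation. Suppose that two such data also lie in $\mathcal H=\dot H^{\frac12}\times\dot H^{-\frac12}$ and differ by $\vec g$. The difference of the solutions solves a linear wave equation whose potential has size $O(\epsilon^\alpha)$ in $L^{(d+1)/2}_{t,x}$. The $L^{2(d+1)/(d-1)}_{t,x}$ Strichartz estimate then gives
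\begin{equation}\label{lip}
\|u-\tilde u-S(\cdot)\vec g\|_{L^\infty_t\dot H^{1/2}}\lesssim\epsilon^\alpha\|\vec g\|_{\mathcal H}.
\end{equation}

Call a compactly supported radial pair $\vec h=(h_0,h_1)$ {\em regular} if $h_0\in W^{3,\infty}\cap W^{4,1}$ and $h_1\in W^{2,\infty}\cap W^{3,1}$. In that case, $\|P_Nh_0\|_m+N^{-1}\|P_Nh_1\|_m\lesssim_{\vec h}N^{-3-\frac1m}$ for $N\geq1$ and $1\leq m\leq\infty$. Hence, as $N\to\infty$,
\begin{equation}\label{reg}
\|P_{\leq N}\vec h\|_{A_p}=o(N^\mu)\qtq{and}\|P_{>N}\vec h\|_{\mathcal H}=o(N^{-2-\alpha}).
\end{equation}
Let $\Gamma(a)=\chi_0(a)|a|^{2+\alpha}$, where $\chi_0\in C_c^\infty((-\frac14,\frac14))$ equals $1$ near $0$. For $\rho\in[\frac12,1]$, define
\[ \vec g_\rho=r^{-k}\big(\Gamma(r-\rho),\Gamma'(r-\rho)\big). \]
Splitting at $|r-\rho|\sim\frac1N$ shows that $\vec g_\rho$ obeys the $L^m$ bounds above with $N^{-2-\alpha-\frac1m}$ in place of $N^{-3-\frac1m}$. Hence, for $N\geq1$,
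\begin{equation}\label{sing}
\|P_{\leq N}\vec g_\rho\|_{A_p}\lesssim N^\mu\qtq{and}\|P_{>N}\vec g_\rho\|_{\mathcal H}\lesssim N^{-2-\alpha}.
\end{equation}

\emph{Step 1: A local solution that vanishes on a cone.} Let $a=t+r-1$ and $b=t-r+1$. For radial $u=r^{-k}\psi$, the equation reads
\[ 4\psi_{ab}+k(k-1)r^{-2}\psi\pm r^{-k\alpha}|\psi|^\alpha\psi=0,\qquad r=1+\tfrac{a-b}2. \]
Given $0<\epsilon<1$, this is solved by $\psi=\epsilon a\,\Phi(a,b,|a|^\alpha)$, provided that $\Phi>0$ and
\[ \Phi(a,b,Z)=1-\frac a4\int_0^b\!\!\int_0^1\theta H(\theta a,b',\theta^\alpha Z)\,d\theta\,db',\qquad H=k(k-1)r^{-2}\Phi\pm\epsilon^\alpha r^{-k\alpha}Z\Phi^{1+\alpha}. \]
We treat $Z$ as an independent variable. For small $\delta=\delta(d)$, the right side is a contraction on the holomorphic functions on $\{|a|,|b|<\delta,\ |Z|<1\}$ with $|\Phi-1|\leq\frac12$. The fixed point is real for real arguments, so it gives a local solution $u^{\rm loc}$. Expanding $\Phi$ to first order in $a$, we find
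\[ \psi=\epsilon a+a^2\Phi_1(b)+\kappa(b)|a|^{2+\alpha}+a^3\Phi_2(a,b,|a|^\alpha),\qquad\kappa(b)=\mp\frac{\epsilon^{1+\alpha}}{4(2+\alpha)}\int_0^b\big(1-\tfrac{b'}2\big)^{-k\alpha}db', \]
with $\Phi_1$ and $\Phi_2$ analytic. Any term of the form $a^3\Phi_2(a,b,|a|^\alpha)$ has locally bounded third derivatives, and its fourth derivatives are $O(|a|^{\alpha-1})$. On the slice $t=\tau$, we have $a=r-(1-\tau)$ and $b=2\tau-a$. It follows that, near $r=1$,
\begin{equation}\label{slice}
(u^{\rm loc},\partial_tu^{\rm loc})(\tau)-\kappa(2\tau)\vec g_{1-\tau}\quad\text{agrees with a regular pair.}
\end{equation}
Note that $\kappa(0)=0$, while $\kappa(2\tau)\neq0$ for small $\tau>0$.

\emph{Step 2: A global solution.} Let $0\leq\chi_1\leq1$ be a radial cutoff to $|r-1|<\frac\delta2$ that equals $1$ for $|r-1|\leq\frac\delta4$. Let $u$ be the solution with data
\[ \vec f=\big(\chi_1u^{\rm loc}(0)-\epsilon(1-\chi_1)1_{r<1},\ \chi_1\partial_tu^{\rm loc}(0)\big). \]
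This pair is regular by \eqref{slice} and has energy norm $O(\epsilon)$. For $r<1$, it is smooth and its first component is negative. Since $F$ is smooth on $(-\infty,0)$, classical local theory and finite speed of propagation provide $0<\tau<\frac\delta{20}$ such that $u$ is smooth on $[0,\tau]\times\{r\leq1-\frac\delta8\}$. Moreover, $u=u^{\rm loc}$ for $0\leq t\leq\tau$ and $|r-1|<\frac\delta5$.

Let $\chi$ be a radial cutoff to $r<1+\frac\delta6$ that equals $1$ for $r\leq1+\frac\delta8$. By \eqref{slice},
\[ \vec f\,':=\chi\cdot(u,\partial_tu)(\tau)=\kappa_0\vec g_\rho+\vec h, \]
where $\rho=1-\tau$, $\kappa_0=\kappa(2\tau)\neq0$, and $\vec h$ is regular. The pair $\vec f\,'$ has energy norm $O(\epsilon)$. Let $u'$ be the solution with data $\vec f\,'$ at time $\tau$. Then $u'=u$ on $\{r\leq\frac\delta9\}$ for $t$ near $1$.

\emph{Step 3: The singularity focuses.} As $\lambda\to\infty$, we have $\int\Gamma(a)e^{i\lambda a}da=c_\alpha\lambda^{-3-\alpha}+O(\lambda^{-4-\alpha})$, where $c_\alpha$ is real and nonzero. The Bessel asymptotics for radial Fourier transforms then give, at $|\xi|=\lambda$,
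\[ \widehat{S(s)\vec g_\rho}=c\,\lambda^{-k-3-\alpha}\Big[\cos\big(\lambda(\rho-s)-\tfrac{k\pi}2\big)+O(\lambda^{-1})\Big], \]
where $c=c(d)\neq0$. Let $\varphi_1$ be the radial profile of the symbol of $P_1$. By uniqueness for the Fourier transform, we may fix $\tau_0\in\R$ such that
\[ \int_0^\infty\varphi_1(\lambda)\lambda^{k-3-\alpha}\cos\big(\lambda\tau_0-\tfrac{k\pi}2\big)\,d\lambda\neq0. \]
Let $t_N=1-\frac{\tau_0}N$ and $\Theta(f)=N^{-\frac dp}P_Nf(t_N,0)$. Then, for large $N$,
\begin{equation}\label{theta}
\big|\Theta\big(S(\cdot-\tau)\vec g_\rho\big)\big|\gtrsim N^\mu,\qtq{while}|\Theta(f)|\lesssim\min\big\{\|f(t_N)\|_p,\ N^{\mu+2+\alpha}\|f(t_N)\|_{\dot H^{1/2}}\big\}
\end{equation}
for every $f$, by Bernstein's inequality.

\emph{Step 4: The contradiction.} Fix a dyadic $R\geq4$, and let $N\to\infty$ with $\epsilon$, $\tau$, and $R$ fixed. First compare $u$ with the solution with data $P_{\leq N}\vec f$. By \eqref{hyp}, \eqref{lip}, \eqref{reg}, and \eqref{theta}, we have $\Theta(u)=o(N^\mu)$. Since $u'=u$ near $(1,0)$ and the kernel of $P_N$ decays rapidly, also $\Theta(u')=o(N^\mu)$.

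Next let $K=N/R$, and let $u''$ be the solution with data $P_{\leq K}\vec f\,'$ at time $\tau$. By \eqref{hyp}, \eqref{reg}, and \eqref{sing},
\[ |\Theta(u'')|\lesssim C_0|\kappa_0|R^{-\mu}N^\mu+o(N^\mu). \]
As $P_NP_{>K}=P_N$, the bounds \eqref{lip}, \eqref{reg}, \eqref{sing}, and \eqref{theta} yield
\[ \big|\Theta(u')-\Theta(u'')-\kappa_0\Theta\big(S(\cdot-\tau)\vec g_\rho\big)\big|\lesssim\epsilon^\alpha|\kappa_0|R^{2+\alpha}N^\mu+o(N^\mu). \]
We combine these estimates with the lower bound in \eqref{theta}, divide by $|\kappa_0|N^\mu$, and send $N\to\infty$. This gives
\[ 1\lesssim C_0R^{-\mu}+\epsilon^\alpha R^{2+\alpha}. \]
Choosing $R$ large and then $\epsilon$ small, we reach a contradiction.\qed

\end{document}
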